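# How many Pekar–Tomasevich polarons can bind?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewin proved that $N$ Pekar–Tomasevich polarons bind when the coupling $\alpha$ exceeds some $\tau_c(N)<1$. He gave no estimate of $\tau_c(N)$ and conjectured that $\tau_c(N)\to1$. We prove the conjecture and make the binding theorem quantitative. For fermions that are spinless or have spin $1/2$,
$$c\,N^{-5/3}(\log N)^{-12}\le 1-\tau_c(N)\le \frac4{N+3}.$$
For bosons we find the exact order of the size of the largest bound cluster, which is $(1-\alpha)^{-5/4}$.

## 1. Introduction and results

Let $\Psi$ be a normalized $H^1$ wave function of $N$ particles in $\mathbb R^3$, with density $\rho_\Psi$. The particles are fermions with $q$ spin states, or spinless bosons. Spin sums are implicit. Put
$$T(\Psi)=\tfrac12\|\nabla\Psi\|^2,\qquad V(\Psi)=\sum_{i<j}\int\frac{|\Psi|^2}{|x_i-x_j|},\qquad D(\sigma,\sigma')=\frac12\iint\frac{\sigma(x)\sigma'(y)}{|x-y|},$$
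and $D(\sigma)=D(\sigma,\sigma)$. The Pekar–Tomasevich energy is
$$\mathcal E_\alpha(\Psi)=T(\Psi)+V(\Psi)-\alpha D(\rho_\Psi),\qquad E_\alpha(N)=\inf_\Psi\mathcal E_\alpha(\Psi),\qquad E_\alpha(0)=0 .$$
We assume $0<\alpha\le1$ throughout. The physical range is $\alpha<1$.

The energy is subadditive in $N$, so the binding energy
$$\Delta_\alpha(N)=\min_{1\le k<N}\big(E_\alpha(k)+E_\alpha(N-k)\big)-E_\alpha(N)$$
is nonnegative. We say that $N$ *binds* if $N=1$ or $\Delta_\alpha(N)>0$. Define
$$\tau_c(N)=\inf\{\tau\ge0: N\text{ binds for all }\alpha\in(\tau,1]\},\qquad N_{\max}(\alpha)=\sup\{N: N\text{ binds}\}.$$

### Previous results

* Lieb [Li] proved that $E_\alpha(1)<0$ is attained.
* Lewin [L, Theorems 25 and 28] proved, for spinless particles, that binding implies compactness of minimizing sequences up to translations. He also proved that every $N$ binds at $\alpha=1$, and deduced $\tau_c(N)<1$ by continuity. He writes that he does "not provide any bound on the critical $\tau_c(N)$", and: "We expect that $\tau_c(N)\to1$ when $N\to\infty$ but we do not have a proof of this."
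* Anapolitanos and Griesemer [AG] extended binding and existence of minimizers to arbitrary spin and constant magnetic fields, again without estimating the threshold. They also observed that a minimizer cannot have a radial density if $\alpha\le(1-1/N)/2$.
* Frank, Lieb, Seiringer and Thomas [FLST] proved that no $N\ge2$ binds if $\alpha$ is below a small constant independent of $N$. They also proved $E_\alpha(N)\ge-CN/(1-\alpha)$ for any statistics. For the underlying Fröhlich model they asked whether, at intermediate coupling, the system forms a gas of bipolarons or a true $N$-particle bound state.
* Benguria, Frank and Lieb [BFL] proved that $E_1(N)$ is of order $-N^{7/5}$ for bosons.

To my knowledge, no quantitative lower bound on $1-\tau_c(N)$ was known for general $N$. Nor was it known that $N_{\max}(\alpha)$ is finite for $\alpha$ close to $1$.

### New results

**Theorem 1 (fermions).** *Let $N\ge2$.*

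*(a) There is $c>0$, depending only on $q$, such that*
$$1-\alpha\le c\,N^{-5/3}(\log N)^{-12}\quad\Longrightarrow\quad\Delta_\alpha(N)\ge c\,(\log N)^{-12}.$$
*In this range $E_\alpha(N)$ therefore has a minimizer.*

*(b) If $E_\alpha(N)$ has a minimizer, in particular if $N$ binds, then*
$$(1-\alpha)N<1+2.38\,q^{1/3}\alpha .$$

*Consequently $\tau_c(N)\to1$ for every $q$. For $q=1,2$,*
$$c\,N^{-5/3}(\log N)^{-12}\le1-\tau_c(N)\le\frac4{N+3}.$$

The last bound uses $2.38\cdot2^{1/3}<3$. For $q\le2$, part (b) also shows that $E_\alpha(N)=NE_\alpha(1)$ for all $N$ when $\alpha\le1/5$.

**Theorem 2 (bosons).** *There are universal constants $c,C>0$ such that, for all $0<\alpha<1$,*
$$c\,(1-\alpha)^{-5/4}\le N_{\max}(\alpha)\le C(1-\alpha)^{-5/4}.$$
*For $N>C(1-\alpha)^{-5/4}$ there is no minimizer.*

**Corollary 3.** *Let $0<\alpha<1$ and $M=N_{\max}(\alpha)$, for either statistics. Let $m$ minimize $E_\alpha(n)/n$ over $1\le n\le M$. Then*
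$$E_\alpha(N+m)=E_\alpha(N)+E_\alpha(m)\qquad\text{for all }N\ge M^2 .$$
*In particular $e(\alpha):=\lim_N E_\alpha(N)/N=E_\alpha(m)/m$. For bosons and $\frac12\le\alpha<1$,*
$$c(1-\alpha)^{-1/2}\le-e(\alpha)\le C(1-\alpha)^{-1/2}.$$

Thus a large system breaks into clusters of bounded size in the whole physical range. This excludes the second alternative in the question of [FLST] for the Pekar–Tomasevich model. The last estimate replaces their stability constant $C/(1-\alpha)$ by one of optimal order.

The exponents $1$ and $5/3$ in Theorem 1 do not match. The liquid drop picture suggests that $1/N$ is the true order, but I do not prove this. The lower bound in Theorem 2 concerns the largest bound cluster and does not assert that all smaller $N$ bind.

### Methods

For nonexistence we cut a minimizer along planes and average over the planes. This idea comes from work on the liquid drop and Thomas–Fermi–Dirac–von Weizsäcker models [FKN, FNV]. The new difficulty is the correlation energy across the cut. We control it by writing the error as a positive superposition of indirect Coulomb energies of subsystems.

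For binding we use van der Waals attraction, as Lewin did following Lieb and Thirring [LT]. The new ingredients are estimates on minimizers and on their charge fluctuations that are uniform in $N$.

## 2. Tools

Constants $c,C>0$ depend at most on $q$. For a given $\Psi$ we write $\rho$ for its density and $\rho_2$ for its pair density, normalized by $\iint\rho_2=N(N-1)$. We write $\gamma$ for its spin-summed one-body density matrix. Set $U\sigma=\sigma*|x|^{-1}$. For real bounded Lipschitz $g$, set
$$\mathcal T(g)=\tfrac N2\|\nabla_1(g(x_1)\Psi)\|^2=\tfrac12\operatorname{Tr}(-\Delta)g\gamma g .$$

We use the following published results.

**Existence** [Li, L, AG]. $E_\alpha$ is subadditive. If $N$ binds, then $E_\alpha(N)$ has a minimizer. At $\alpha=1$ every $N$ binds.

**Lieb–Oxford inequality** [LO], with the constant of [LLS]. For every symmetric $N$-particle probability distribution with $\rho\in L^{4/3}$,
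$$\frac12\iint\frac{\rho\otimes\rho-\rho_2}{|x-y|}\le c_{\rm LO}\int\rho^{4/3},\qquad c_{\rm LO}=1.58. \tag{1}$$

**Lieb–Thirring inequality**, with the constant of [FHJN]. If $0\le\Gamma\le q$ on $L^2(\mathbb R^3)$, then
$$\tfrac12\operatorname{Tr}(-\Delta)\Gamma\ge c_{\rm LT}\,q^{-2/3}\int\rho_\Gamma^{5/3},\qquad c_{\rm LT}=3.54<\tfrac3{10}\big(6\pi^2/1.456\big)^{2/3}. \tag{2}$$

**The $N^{7/5}$ law** [BFL, Theorem 1.1]. For bosons there are $c_0,C_0>0$ with
$$-C_0n^{7/5}\le E_1(n)\le-c_0n^{7/5}\qquad(n\ge1). \tag{3}$$
The cited theorem is asymptotic. It gives (3) because each $E_1(n)$ is finite and negative.

We also need three elementary facts.

First, (1) holds on every Borel set $A$:
$$\frac12\iint_{A\times A}\frac{\rho\otimes\rho-\rho_2}{|x-y|}\le c_{\rm LO}\int_A\rho^{4/3}. \tag{4}$$
To see this, replace each particle outside $A$ by an independent point with uniform density $u_L$ on $B(0,L)$. Apply (1) and let $L\to\infty$. All terms involving $u_L$ vanish, because $\|Uu_L\|_\infty+\|u_L\|_{4/3}\to0$.

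Second, we linearize as in [FLST]. For $\sigma\in L^1\cap L^3$ and $n\ge0$ let
$$H^n_\sigma=\sum_{j=1}^n\big(-\tfrac12\Delta_j-\alpha U\sigma(x_j)\big)+\sum_{i<j\le n}\frac1{|x_i-x_j|}+\alpha D(\sigma).$$
For normalized $\Phi$ with the given statistics,
$$\langle\Phi,H^n_\sigma\Phi\rangle=\mathcal E_\alpha(\Phi)+\alpha D(\rho_\Phi-\sigma)\ge E_\alpha(n)+\alpha D(\rho_\Phi-\sigma)\ge E_\alpha(n). \tag{5}$$

Third, a state that is optimal among its dilations, such as a minimizer, satisfies
$$2T=\alpha D(\rho)-V,\qquad T=-\mathcal E_\alpha. \tag{6}$$

## 3. The cutting inequality

This section applies to both statistics. Let $F:\mathbb R\to(0,1)$ be a smooth increasing bijection such that $\sqrt F$ and $\sqrt{1-F}$ are Lipschitz and
$$\int F(1-F)<\infty,\qquad\Lambda(F):=\int\frac{F'^2}{4F(1-F)}<\infty .$$
For $f:\mathbb R^3\to[0,1]$ put
$$m_f(x,y)=2\min\{f(x),f(y)\}\,\big(1-\max\{f(x),f(y)\}\big).$$
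Let $f_{\omega,t}(x)=F(\omega\cdot x-t)$, let $d\omega$ be the uniform probability measure on $S^2$, and define the bounded function
$$h(x-y)=\int_{S^2}\int_{\mathbb R}m_{f_{\omega,t}}(x,y)\,dt\,d\omega .$$

**Proposition 4.** *Every minimizer of $E_\alpha(N)$ satisfies*
$$\frac N2\big((1-\alpha)N-1\big)\le N\Lambda(F)+\alpha\iint\frac{h(x-y)}{|x-y|}(\rho\otimes\rho-\rho_2). \tag{7}$$

*Proof.* Fix $f=f_{\omega,t}$. For $I\subset\{1,\dots,N\}$ put
$$\Psi_I=\prod_{i\in I}\sqrt{f(x_i)}\prod_{j\notin I}\sqrt{1-f(x_j)}\;\Psi . \tag{8}$$
Then $\sum_I|\Psi_I|^2=|\Psi|^2$, and $\Psi_I$ has the correct symmetry within each of the two groups of variables. Let $H_I$ be the sum of $H^{|I|}_{f\rho}$, acting on the variables in $I$, and $H^{N-|I|}_{(1-f)\rho}$, acting on the others. By (5) and subadditivity,
$$\mathcal E_\alpha(\Psi)=E_\alpha(N)\le\sum_I\langle\Psi_I,H_I\Psi_I\rangle .$$
By the IMS localization formula, the right side equals
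$$T+\frac12\int\frac{|\nabla f|^2\rho}{4f(1-f)}+\frac12\iint\frac{f(x)f(y)+(1-f(x))(1-f(y))}{|x-y|}(\rho_2-\alpha\rho\otimes\rho).$$
Subtract $\mathcal E_\alpha(\Psi)$ and use the identity
$$1-f(x)f(y)-(1-f(x))(1-f(y))=|f(x)-f(y)|+m_f(x,y).$$
Since $\rho_2\ge\alpha\rho_2$, we obtain
$$\iint\frac{|f(x)-f(y)|}{|x-y|}(\rho_2-\alpha\rho\otimes\rho)\le\int\frac{|\nabla f|^2\rho}{4f(1-f)}+\alpha\iint\frac{m_f}{|x-y|}(\rho\otimes\rho-\rho_2).$$
Now integrate over $t$ and $\omega$. All terms are absolutely integrable. We have
$$\int_{S^2}\int_{\mathbb R}|f_{\omega,t}(x)-f_{\omega,t}(y)|\,dt\,d\omega=\int_{S^2}|\omega\cdot(x-y)|\,d\omega=\tfrac12|x-y|.$$
The left side therefore becomes $\frac12(N(N-1)-\alpha N^2)$, which proves (7). ∎

## 4. Proof of Theorem 1(b)

With $A_{uv}=\{x:u<f(x)<v\}$ we have
$$m_f(x,y)=2\int_0^1\!\!\int_0^1 1_{A_{uv}}(x)1_{A_{uv}}(y)\,du\,dv .$$
Applying (4) to each $A_{uv}$ gives
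$$\iint\frac{m_f}{|x-y|}(\rho\otimes\rho-\rho_2)\le4c_{\rm LO}\int f(1-f)\rho^{4/3}.$$
Choose $F(t)=(1+e^{-t/s})^{-1}$. Then $F'=F(1-F)/s$, so $\int F(1-F)=s$ and $\Lambda(F)=1/(4s)$. The right side of (7) is at most $N/(4s)+4\alpha c_{\rm LO}s\int\rho^{4/3}$. Optimizing over $s$ yields
$$(1-\alpha)N-1\le4\Big(\frac{\alpha c_{\rm LO}}N\int\rho^{4/3}\Big)^{1/2}.$$
By Cauchy–Schwarz, (2), (6) and (1),
$$\frac{2c_{\rm LT}}{q^{2/3}N}\Big(\int\rho^{4/3}\Big)^2\le2T\le\alpha\big(D(\rho)-V\big)\le\alpha c_{\rm LO}\int\rho^{4/3}.$$
Combining the two estimates,
$$(1-\alpha)N-1\le\frac{4c_{\rm LO}}{\sqrt{2c_{\rm LT}}}\,q^{1/3}\alpha<2.38\,q^{1/3}\alpha .\qquad∎$$

## 5. Proof of Theorem 1(a)

Until the last paragraph of this section, $\alpha=1$ and $E=E_1$. Put $\eta=-E(1)>0$.

In Sections 5.1 and 5.2, $\Psi$ is a fermionic minimizer with any particle number $N\ge1$, and $K=H_\rho^N-E(N)$. By (5), $K\ge0$ and $\langle\Psi,K\Psi\rangle=0$. Hence $K\Psi=0$.

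### 5.1 Uniform estimates on minimizers

Let $k_r(x)=(|x|^{-1}-r^{-1})_+$. The first lemma combines the conditioning argument of [HO] with the extra positive term in (5) and Onsager's smearing of point charges.

**Lemma 5.** *For all $r>0$ and all real bounded Lipschitz $g$,*
$$\mathcal T(g)+\int g^2\rho\,\Big(\eta-\frac1{2r}-\rho*k_r\Big)\le\frac12\int|\nabla g|^2\rho . \tag{9}$$

*Proof.* Testing $K\Psi=0$ against $\sum_jg(x_j)^2\Psi$ gives
$$N\langle g(x_1)\Psi,Kg(x_1)\Psi\rangle=\tfrac12\int|\nabla g|^2\rho .$$
Write
$$K=-\tfrac12\Delta_1+\Big[H^{N-1}_\rho-E(N)+\sum_{j\ge2}|x_1-x_j|^{-1}-U\rho(x_1)\Big].$$
Fix the position $x$ and the spin of the first particle. Let $\rho'$ be the density of the normalized wave function of the remaining particles, and put $\nu=\rho'-\rho$. Subadditivity gives $E(N-1)-E(N)\ge\eta$. By (5), the expectation of the bracket is thus at least $\eta+D(\nu)+U\nu(x)$.

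Let $\lambda$ be the uniform probability measure on the sphere of radius $r$ about $x$. By Newton's theorem, $U\nu(x)=2D(\nu,\lambda)+\nu*k_r(x)$. Moreover,
$$D(\nu)+2D(\nu,\lambda)\ge-D(\lambda)=-\frac1{2r},\qquad\nu*k_r\ge-\rho*k_r .$$
Integrating over the first particle proves (9). ∎

**Lemma 6.** $\|\rho\|_\infty\le C$.

*Proof.* Let $Q=\sup_z\int_{B(z,1)}\rho^{5/3}$, which is finite. Take $0\le g\le1$ equal to $1$ on $B(z,1)$ and to $0$ outside $B(z,2)$, with $|\nabla g|\le1$. For $r\le1$, combine (9) with (2) for $\Gamma=g\gamma g$. Hölder's and Young's inequalities, with $\|k_r\|_{5/4}=Cr^{7/5}$, give after taking the supremum over $z$
$$Q\le C\big(r^{-1}Q^{3/5}+r^{7/5}Q^{6/5}\big).$$
If $Q\ge1$, the choice $r=Q^{-1/4}$ yields $Q\le CQ^{17/20}$. Hence $Q\le C$. Since $k_1\in L^{5/2}$, it follows that $\rho*k_1\le C$.

Expanding the square in $\mathcal T(g)$ shows that, for every $g$,
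$$\mathcal T(g)\ge\tfrac12\int|\nabla g|^2\rho+\tfrac14\int\nabla(g^2)\cdot\nabla\rho .$$
Take $g=\sqrt\varphi$ with $0\le\varphi\in C_c^\infty$; such a $g$ is Lipschitz. Then (9) with $r=1$ gives $(1-\Delta)\rho\le C\rho$ in the sense of distributions. Therefore $\rho\le C\rho*(e^{-|x|}/|x|)$. By Hölder's inequality on unit cubes, the right side is at most $CQ^{3/5}$. ∎

Let $\mathbf e=(0,0,1)$, $R=2/\eta$ and $\beta=\sqrt{\eta/2}$. The next lemma locates an edge of the cluster.

**Lemma 7.** *After a translation of $\Psi$,*
$$\int_{B(0,R)}\rho\ge c,\qquad\int e^{2\beta\,\mathbf e\cdot x}\rho(x)\,dx\le CN . \tag{10}$$

*Proof.* The function $w=\rho*k_R$ is continuous, bounded by $C$, and tends to zero at infinity. Inequality (9) gives
$$\int g^2\rho\,\big(\tfrac34\eta-w\big)\le\tfrac12\int|\nabla g|^2\rho .$$
Taking $g=1$ shows that the compact set $\mathcal C=\{w\ge\eta/4\}$ is nonempty. Translate so that $0\in\mathcal C\subset\{\mathbf e\cdot x\le0\}$. The first claim follows from Lemma 6 and
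$$\eta/4\le w(0)\le\|k_R\|_2\,\|\rho\|_\infty^{1/2}\Big(\int_{B(0,R)}\rho\Big)^{1/2}.$$
Next take $g=\min\{e^{\beta\mathbf e\cdot x},n\}$. Then $\frac12|\nabla g|^2\le\frac\eta4g^2$, and $g\le1$ on $\mathcal C$. Hence
$$\frac\eta2\int g^2\rho\le\int g^2\rho\,w\le\frac\eta4\int g^2\rho+CN .$$
Let $n\to\infty$. ∎

### 5.2 Charge fluctuations

Let $\mathcal H$ be the real space $\dot H^1(\mathbb R^3)$ with inner product $(f,f')=\frac1{4\pi}\int\nabla f\cdot\nabla f'$. Then
$$(U\sigma,f)=\int\sigma f,\qquad(U\sigma,U\sigma')=2D(\sigma,\sigma').$$
For a real, bounded, symmetric function $G$ of the positions, put $\langle G\rangle=\int G|\Psi|^2$ and
$$\sigma_G(x)=N\int\big[(G-\langle G\rangle)|\Psi|^2\big](x,x_2,\dots,x_N)\,dx_2\cdots dx_N,\qquad J[G]=U\sigma_G\in\mathcal H .$$
For real $f\in C_c^\infty$ let $A_f=\sum_jf(x_j)-\int f\rho$. The map $J$ is linear, $J[1]=0$, and
$$(J[G],f)=\langle GA_f\rangle. \tag{11}$$

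**Lemma 8.** *If $G$ is also Lipschitz, then*
$$\langle G\Psi,KG\Psi\rangle=\tfrac12\langle|\nabla G|^2\rangle,\qquad\|J[G^2]\|_{\mathcal H}^2\le\langle G^2\rangle\langle|\nabla G|^2\rangle . \tag{12}$$
*The map $f\mapsto J[A_f]$ extends to a self-adjoint operator $S$ on $\mathcal H$ with $0\le S\le C$. For all $f$ and $G$ as above,*
$$\langle A_f^2\rangle=(f,Sf)\le C\|f\|_{\mathcal H}^2,\qquad\|J[G]\|_{\mathcal H}\le C\langle G^2\rangle^{1/2}. \tag{13}$$

*Proof.* The identity in (12) follows from $K\Psi=0$. For $\Phi=G\Psi/\langle G^2\rangle^{1/2}$ we have $\sigma_{G^2}=\langle G^2\rangle(\rho_\Phi-\rho)$. By (5), $D(\rho_\Phi-\rho)\le\langle\Phi,K\Phi\rangle$. This is the inequality in (12).

Apply it to $G=1+tA_f$ and let $t\to0$. With Lemma 6 we get
$$4\|J[A_f]\|_{\mathcal H}^2\le\int|\nabla f|^2\rho\le C\|f\|_{\mathcal H}^2 .$$
By (11), $(Sf,f')=\langle A_fA_{f'}\rangle$, so $S$ is symmetric and nonnegative. The last bound in (13) follows from the first, (11) and Cauchy–Schwarz. ∎

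The uncertainty principle gives a lower bound on $S$ near the edge.

**Lemma 9.** *Translate $\Psi$ as in Lemma 7 and let $\Omega=B(0,R+1)$. There is a real function $\mu$, vanishing outside $\Omega$, such that*
$$\|\mu\|_\infty\le C,\qquad\int\mu=0,\qquad\int x\,\mu(x)\,dx=\mathbf e,$$
*and*
$$(f,Sf)\ge c\,(U\mu,f)^2\qquad\text{for all }f\in\mathcal H. \tag{14}$$

*Proof.* Take $0\le g\le1$ equal to $1$ on $B(0,R)$ and to $0$ outside $\Omega$, with $|\nabla g|\le1$. The operator $\Gamma=g\gamma g$ satisfies $\operatorname{Tr}\Gamma\ge c$ by (10). It satisfies $\operatorname{Tr}(-\Delta)\Gamma\le C$ by (9) and Lemma 6.

Let $P$ project onto the Dirichlet eigenfunctions of $\Omega$ with eigenvalue below a sufficiently large constant. Then $c/2\le\operatorname{Tr}P\Gamma\le\|P\|_{\rm HS}\|\Gamma\|_{\rm HS}$. Hence $\iint_{\Omega^2}|\gamma(x,y)|^2\ge c'>0$.

Also $|\gamma(x,y)|^2\le\rho(x)\rho(y)\le C$. For any unit vector $v$, the region $|v\cdot(x-y)|\le t$ therefore contributes at most $Ct$ to this integral. Choosing a small constant $t$, we see that the matrix
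$$\Sigma=\iint_{\Omega^2}(x-y)(x-y)^{\mathsf T}|\gamma(x,y)|^2\,dx\,dy$$
is bounded below by a positive constant. Put $a=\Sigma^{-1}\mathbf e$, so that $|a|\le C$, and define
$$\mu(x)=2\cdot1_\Omega(x)\int_\Omega a\cdot(x-y)\,|\gamma(x,y)|^2\,dy .$$
Then $|\mu|\le C$ and
$$\int f\mu=\iint_{\Omega^2}(f(x)-f(y))\,a\cdot(x-y)\,|\gamma(x,y)|^2 .$$
This gives the two moment identities.

Let $X$ be the anti-self-adjoint operator with kernel $1_\Omega(x)\,a\cdot(x-y)\gamma(x,y)\,1_\Omega(y)$, and let $\mathbb X=\sum_jX_j$. For $f\in C_c^\infty$ the last formula reads
$$\int f\mu=\operatorname{Tr}\gamma[f,X]=\langle\Psi,[A_f,\mathbb X]\Psi\rangle .$$
Hence $|\int f\mu|\le2\langle A_f^2\rangle^{1/2}\|\mathbb X\Psi\|$.

In second quantization, $\mathbb X=\sum_{s=1}^q\int \mathsf a_s^*(X(\cdot,y))\,\mathsf a_s(y)\,dy$. For fermions $\|\mathsf a_s^*(u)\|=\|u\|_2$, and $\sum_s\|\mathsf a_s(y)\Psi\|^2=\rho(y)$. Thus
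$$\|\mathbb X\Psi\|\le\sqrt q\int_\Omega\|X(\cdot,y)\|_2\,\rho(y)^{1/2}dy\le C .$$
This proves (14) on $C_c^\infty$, and hence on $\mathcal H$. ∎

### 5.3 Attraction between two clusters

**Proposition 10.** *If $N=N_1+N_2$ with $N_1,N_2\ge1$, then*
$$b:=E(N_1)+E(N_2)-E(N)\ge c\,(\log N)^{-12}.$$

*Proof.* We know $b\ge0$ and may assume $b\le1$. Put
$$d=L\log N,\qquad\delta=N^2e^{-\beta d/2},$$
where $L$ is a large constant. The constants $c,C$ below do not depend on $L$. As $L\to\infty$, we have $d\to\infty$ and $\delta d^{12}\to0$, uniformly in $N\ge2$. In particular we may assume $\delta\le1$.

Take minimizers for $N_1$ and $N_2$, positioned as in Lemma 7. Translate the first by $-d\mathbf e$. Reflect the second in the plane $\mathbf e\cdot x=0$ and translate it by $d\mathbf e$. Call the results $\Psi_1,\Psi_2$, and give all associated objects the index $i=1,2$.

*Step 1: choice of the excitations.* The charges $\mu_1,\mu_2$ are bounded and neutral. They are supported within distance $R+1$ of $-d\mathbf e$ and $d\mathbf e$, and have dipole moments $\mathbf e$ and $-\mathbf e$. Taylor expansion of the Coulomb kernel gives
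$$(U\mu_1,U\mu_2)=\frac1{4d^3}+O(d^{-4}).$$
The operators $S_1S_2$ and $S_1^{1/2}S_2S_1^{1/2}$ have the same spectral radius. Using (14) twice, we get
$$\|S_1S_2\|\ge\|S_1^{1/2}S_2S_1^{1/2}\|\ge c\,(U\mu_2,S_1U\mu_2)\ge c^2(U\mu_1,U\mu_2)^2 .$$
So there are real $f_1,f_2\in C_c^\infty$ with $\|f_i\|_{\mathcal H}\le1$ and
$$(S_1f_1,S_2f_2)\ge c\,d^{-6}. \tag{15}$$
Write $A_i$ for the function $A_{f_i}$ of cluster $i$.

*Step 2: truncation.* Choose $0\le\theta_1\le1$ with $|\nabla\theta_1|\le1$, equal to $1$ for $\mathbf e\cdot x\le-2$ and to $0$ for $\mathbf e\cdot x\ge-1$. Let $\theta_2$ be its reflection. Put $\Theta_i=\prod_{j\le N_i}\theta_i(x_j)$ and $Z_i=\{\Theta_i\ne1\}$.

Then $|\nabla\Theta_i|^2\le N1_{Z_i}$ almost everywhere, and (10) gives $\langle1_{Z_i}\rangle_i\le CNe^{-2\beta d}$. Lemma 6 and Sobolev's inequality give $\langle A_i^6\rangle_i^{1/6}\le CN\|f_i\|_6\le CN$. By Hölder's inequality,
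$$N\langle(1+A_i^2)1_{Z_i}\rangle_i\le CN^3\langle1_{Z_i}\rangle_i^{2/3}\le C\delta^2 .$$
We also have $\langle A_i\rangle_i=0$ and $\langle|\nabla A_i|^2\rangle_i=\int|\nabla f_i|^2\rho_i\le C$. Lemma 8 now yields
$$\langle|\nabla\Theta_i|^2\rangle_i^{1/2}+|\langle\Theta_i^2A_i\rangle_i|+\|J_i[\Theta_i^2]\|_{\mathcal H}+\|J_i[\Theta_i^2A_i]-S_if_i\|_{\mathcal H}\le C\delta, \tag{16}$$
$$\langle\Theta_i^2A_i^2\rangle_i+\langle|\nabla(\Theta_iA_i)|^2\rangle_i+\|J_i[\Theta_i^2A_i^2]\|_{\mathcal H}\le C. \tag{17}$$
For the last two terms of (16), apply (13) to $\Theta_i^2-1$ and $(\Theta_i^2-1)A_i$. For the last term of (17), apply (12) to $G=\Theta_iA_i$.

*Step 3: a nonnegative form.* Call the positions in the two clusters $x_j$ and $y_k$. Then
$$H^N_{\rho^{(1)}+\rho^{(2)}}-E(N)=K_1+K_2+W+b, \tag{18}$$
where $\rho^{(i)}$ denotes the one-particle density of $\Psi_i$ and
$$W=\sum_{j,k}\frac1{|x_j-y_k|}-\sum_jU\rho^{(2)}(x_j)-\sum_kU\rho^{(1)}(y_k)+2D(\rho^{(1)},\rho^{(2)}).$$
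Directly from the definitions,
$$\int G_1G_2\,W\,|\Psi_1|^2|\Psi_2|^2=(J_1[G_1],J_2[G_2]). \tag{19}$$
Consider
$$\Phi=\Theta_1\Psi_1\otimes\Theta_2\Psi_2,\qquad\Phi'=\Theta_1A_1\Psi_1\otimes\Theta_2A_2\Psi_2 .$$
In these functions the two groups of particles occupy separated half-spaces. On their span, antisymmetrization therefore multiplies the squared norm and the energy by the same constant. By (5), the Hermitian form $\mathfrak a$ of the operator (18) is nonnegative on this span.

Equations (12), (16), (17) and (19) give
$$\mathfrak a(\Phi,\Phi)\le b+C\delta,\qquad\mathfrak a(\Phi',\Phi')\le C .$$
In $\mathfrak a(\Phi',\Phi)$, the contribution of $K_1$ is
$$\langle\Theta_1A_1\Psi_1,K_1\Theta_1\Psi_1\rangle\,\langle\Theta_2^2A_2\rangle_2 .$$
It is $O(\delta)$ by Cauchy–Schwarz for $K_1\ge0$, together with (12), (16) and (17). The contributions of $K_2$ and $b$ are likewise $O(\delta)$. By (19) and (16), the contribution of $W$ is $(S_1f_1,S_2f_2)+O(\delta)$. Thus (15) gives $|\mathfrak a(\Phi',\Phi)|\ge cd^{-6}$ for large $L$.

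Cauchy–Schwarz for $\mathfrak a$ now yields
$$c\,d^{-12}\le|\mathfrak a(\Phi',\Phi)|^2\le C(b+C\delta).$$
Fix $L$ so large that the term with $\delta$ is absorbed by the left side. ∎

**End of the proof of Theorem 1(a).** Let $\Psi$ minimize $E_1(N)$. By the Hardy–Littlewood–Sobolev inequality and Lemma 6,
$$D(\rho)\le C\|\rho\|_{6/5}^2\le CN^{5/3}.$$
Hence $E_\alpha(N)\le E_1(N)+C(1-\alpha)N^{5/3}$. Since $E_\alpha(k)\ge E_1(k)$ for all $k$, Proposition 10 gives
$$\Delta_\alpha(N)\ge c\,(\log N)^{-12}-C(1-\alpha)N^{5/3}.$$
This proves (a), after decreasing $c$. ∎

## 6. Bosons and the cluster decomposition

### 6.1 Upper bound in Theorem 2

Let $\Psi$ be a bosonic minimizer of $E_\alpha(N)$, with density $\rho$ and pair density $\rho_2$. By (6) and (3), $T\le C_0N^{7/5}$. Hardy's inequality gives, for any state,
$$\iint\frac{\rho\otimes\rho}{|x-y|^2}\le8NT,\qquad\iint\frac{\rho_2}{|x-y|^2}\le8NT. \tag{20}$$
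Set $s=N^{-1/5}$. The following estimate replaces (4).

**Lemma 11.** *For all $\ell>0$,*
$$Y(\ell):=\iint\frac{e^{-|x-y|^2/\ell^2}}{|x-y|}(\rho\otimes\rho-\rho_2)\le CN^{7/5}\big(1+(s/\ell)^{3/5}\big).$$

*Proof.* By (3) and scaling, every normalized bosonic $n$-particle state $\Phi$ satisfies
$$D(\rho_\Phi)-V(\Phi)\le\lambda T(\Phi)+C_0\lambda^{-1}n^{7/5}\qquad(\lambda>0). \tag{21}$$
Let $f(x)=e^{-2|x-z|^2/\ell^2}$ and define $\Psi_I$ by (8). Fix $I$ and the variables outside $I$. Normalize the resulting function of $n=|I|$ variables, and give it its squared norm as probability weight. This defines a random bosonic state $\Phi$ with
$$\mathbb E\rho_\Phi=f\rho,\qquad\mathbb E\rho_{2,\Phi}=(f\otimes f)\rho_2,\qquad\mathbb ET(\Phi)=\mathcal T(\sqrt f).$$
Average (21) and use the convexity of $D$:
$$\frac12\iint\frac{f(x)f(y)}{|x-y|}(\rho\otimes\rho-\rho_2)\le\lambda\,\mathcal T(\sqrt f)+C_0\lambda^{-1}\mathbb En^{7/5}.$$
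Integrate this against $\ell^{-3}dz$. The left side becomes a positive constant times $Y(\ell)$. For the right side we have
$$\int\mathcal T(\sqrt f)\frac{dz}{\ell^3}\le C(T+N\ell^{-2}),\qquad\int\mathbb En\,\frac{dz}{\ell^3}\le CN,$$
and, by (20),
$$\int\mathbb En^2\frac{dz}{\ell^3}\le CN+C\iint e^{-|x-y|^2/\ell^2}\rho_2\le C\big(N+\min\{N^2,\ell^2NT\}\big).$$
Apply Hölder's inequality with $n^{7/5}=n^{3/5}(n^2)^{2/5}$ and optimize over $\lambda$. With $\xi=\ell/s$, this gives
$$Y(\ell)\le CN^{7/5}(1+\xi^{-2})^{1/2}\big(N^{-1}+\min\{1,\xi^2\}\big)^{1/5}.$$
This proves the lemma for $\xi\ge N^{-1/2}$. For $\xi\le N^{-1/2}$, drop $\rho_2$ and use (20):
$$Y(\ell)\le8\ell NT\le CN^{11/5}\xi\le CN^{7/5}\xi^{-3/5}.\qquad∎$$

Apply Proposition 4 with $F$ the distribution function of a centered Gaussian of variance $s^2/4$. Then $\Lambda(F)=C/s$. The difference of two independent such Gaussians is $s\zeta$, where $\zeta$ has density $\pi^{-1/2}e^{-\zeta^2}$. For $a\ge0$ it follows that
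$$2\int F(t-a)(1-F(t))\,dt=2\,\mathbb E(s\zeta-a)_+=\pi^{-1/2}\int_0^se^{-a^2/\ell^2}d\ell .$$
The second equality is checked by differentiating in $s$. Setting $a=|\omega\cdot x|$ and averaging over $\omega$, we find
$$h(x)=\pi^{-1/2}\int_0^1\!\!\int_0^se^{-u^2|x|^2/\ell^2}\,d\ell\,du .$$
Thus (7) and Lemma 11 give
$$\frac N2\big((1-\alpha)N-1\big)\le\frac{CN}s+\frac\alpha{\sqrt\pi}\int_0^1\!\!\int_0^sY(\ell/u)\,d\ell\,du\le\frac{CN}s+CsN^{7/5}\le CN^{6/5}.$$
Hence $N\le C(1-\alpha)^{-5/4}$ whenever a minimizer exists, and in particular whenever $N$ binds. ∎

### 6.2 Lower bound in Theorem 2

Let $\alpha<1$. We now know that $M=N_{\max}(\alpha)$ is finite for either statistics. Repeatedly splitting any cluster that does not bind gives
$$E_\alpha(N)=\min\Big\{\sum_jE_\alpha(n_j):\ \sum_jn_j=N,\ 1\le n_j\le M\Big\}. \tag{22}$$
For bosons, (3) and $E_\alpha\ge E_1$ then imply
$$E_\alpha(n)\ge-C_0M^{2/5}n\qquad\text{for all }n. \tag{23}$$
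Choose an $n$-boson state $\Phi$ with $\mathcal E_1(\Phi)\le-\frac12c_0n^{7/5}$ that is optimal among its dilations. By (6) and (3), $T(\Phi)\le C_0n^{7/5}$. By Cauchy–Schwarz and (20),
$$2D(\rho_\Phi)\le n\,(8nT(\Phi))^{1/2}\le Cn^{11/5}.$$
Consequently there is $c_1>0$ such that
$$E_\alpha(n)\le-\tfrac14c_0n^{7/5}\qquad\text{for }1\le n\le c_1(1-\alpha)^{-5/4}. \tag{24}$$
Comparing with (23) gives $M\ge cn$ for all such $n$. Together with $M\ge1$, this proves $M\ge c(1-\alpha)^{-5/4}$. ∎

### 6.3 Proof of Corollary 3

Let $N\ge M^2$. An optimal partition of $N+m$ in (22) has at least $M\ge m$ parts. By the pigeonhole principle, some nonempty family of these parts has total size $km$ for an integer $k\ge1$. By the choice of $m$, its energy is at least $kE_\alpha(m)$. Therefore
$$E_\alpha(N+m)\ge kE_\alpha(m)+E_\alpha(N+m-km)\ge E_\alpha(m)+E_\alpha(N).$$
The reverse inequality is subadditivity. With (22), it follows that $e(\alpha)=E_\alpha(m)/m=\inf_nE_\alpha(n)/n$.

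For bosons, (23) and Theorem 2 give $-e(\alpha)\le C(1-\alpha)^{-1/2}$. The matching lower bound follows from (24) with the largest admissible $n$. If no $n$ is admissible, then $1-\alpha$ is bounded below, and $e(\alpha)\le E_{1/2}(1)<0$ suffices. ∎

## References

[AG] I. Anapolitanos, M. Griesemer, *Multipolarons in a constant magnetic field*, Ann. Henri Poincaré 15 (2014); arXiv:1204.5660.

[BFL] R. D. Benguria, R. L. Frank, E. H. Lieb, *Ground state energy of large polaron systems*, Comm. Math. Phys. 338 (2015); arXiv:1409.5415.

[FHJN] R. L. Frank, D. Hundertmark, M. Jex, P. T. Nam, *The Lieb–Thirring inequality revisited*, J. Eur. Math. Soc. 23 (2021).

[FKN] R. L. Frank, R. Killip, P. T. Nam, *Nonexistence of large nuclei in the liquid drop model*, Lett. Math. Phys. 106 (2016).

[FLST] R. L. Frank, E. H. Lieb, R. Seiringer, L. E. Thomas, *Stability and absence of binding for multi-polaron systems*, Publ. Math. IHÉS 113 (2011); arXiv:1004.4892.

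[FNV] R. L. Frank, P. T. Nam, H. Van Den Bosch, *The ionization conjecture in Thomas–Fermi–Dirac–von Weizsäcker theory*, Comm. Pure Appl. Math. 71 (2018).

[HO] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, *"Schrödinger inequalities" and asymptotic behavior of the electron density of atoms and molecules*, Phys. Rev. A 16 (1977).

[L] M. Lewin, *Geometric methods for nonlinear many-body quantum systems*, J. Funct. Anal. 260 (2011); arXiv:1009.2836.

[LLS] M. Lewin, E. H. Lieb, R. Seiringer, *Improved Lieb–Oxford bound on the indirect and exchange energies*, Lett. Math. Phys. 112 (2022); arXiv:2203.12473.

[Li] E. H. Lieb, *Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation*, Stud. Appl. Math. 57 (1977).

[LO] E. H. Lieb, S. Oxford, *Improved lower bound on the indirect Coulomb energy*, Int. J. Quantum Chem. 19 (1981).

[LT] E. H. Lieb, W. E. Thirring, *Universal nature of van der Waals forces for Coulomb systems*, Phys. Rev. A 34 (1986).
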